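\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}[thm]
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\GON}{\mathrm{GON}}

\title{Monotonicity of the Gray Ordering Number with respect to the
control parameter of unimodal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an explicit condition on a unimodal map $F$ under which the Gray
Ordering Number of the critical value, the kneading sequence and the
topological entropy of $\lambda F$ are nondecreasing in $\lambda$. Such a
condition is needed, since the statement fails for general unimodal maps.
Ours consists of differential inequalities on the real line, and it
requires neither symmetry, nor analyticity, nor an integer critical order.
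It holds for every concave unimodal polynomial with only real zeros, for
the concave maps of the Laguerre--P\'olya class, for
$x^\alpha(1-x)^\beta$ with real $\alpha,\beta\ge1$, and for the Hassell
model with any real exponent $\beta\ge2$. The known monotonicity theorems
for the logistic, sine and power-law families are special cases. The proof
rests on a two-point inequality that compares an orbit with its own shifts.
\end{abstract}

\section{Introduction}

The orbits of a unimodal map can be encoded by recording on which side of
the turning point each iterate falls. The resulting sequences carry a
natural order \cite{MSS}, which was expressed through Gray codes in
\cite{ARPM} by means of a real number, the Gray Ordering Number (GON).
Arroyo and Alvarez \cite{AA} showed that the two descriptions of the order
agree, and that the GON is nondecreasing in the initial condition.
Following \cite{WHZ}, they also stated that in every family $\lambda F$
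the GON of the critical value is nondecreasing in $\lambda$
\cite[Corollary 2.2]{AA}. The estimation of the control parameter from
symbolic data depends on this second property. However, it does not follow
from the first one, because changing $\lambda$ changes the map as well as
the initial point. In fact it is false in general, and deciding for which
$F$ it holds is a long-standing problem.

For the logistic map, monotonicity was established by Douady, Hubbard,
Sullivan, Milnor and Thurston using complex analysis; see \cite{MT,dMvS}.
Tsujii \cite{Tsu} derived it from the positivity of a sum of inverse
derivatives, a property called positive transversality. Rempe-Gillen and
van Strien \cite{RvS} treated the sine family and other entire maps with
finitely many singular values. Levin, Shen and van Strien
\cite{LSvS1,LSvS2} obtained positive transversality for many families,
including $\lambda F$ for holomorphic maps $F$ whose singular values are
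restricted to $0$ and $1$, and for an odd analogue of that class.
Arguments by real methods have been proposed in \cite{Tay,AG}. The
power-law family with an arbitrary real exponent was addressed in
\cite{BR} and settled by Smania \cite{Sma}, whose proof is real and uses a
long induction tailored to that family. As for general $F$, it has been
conjectured that concavity, negative Schwarzian derivative and symmetry
together imply monotonicity. None of the three assumptions can simply be
omitted; see \cite[Section 1]{BvS} and \cite{Bru}.

This paper proves monotonicity when symmetry is replaced by a regularity
condition on the Schwarzian derivative $S\psi$ of the two inverse branches
$\psi$ of $F$. With $\max F=1$, the condition is that $z^2S\psi(z)$ be
nondecreasing and $(1-z)^4S\psi(z)$ be nonincreasing. Moreover, concavity
can be weakened to the requirement that $xF'(x)/F(x)$ be nonincreasing.
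The result contains the monotonicity theorem of \cite{Sma}. It also covers
all concave unimodal polynomials with only real zeros, whatever their
degree and their number of critical values, and several population models
with real exponents. To our knowledge these cases were open.

Several ideas come from \cite{Sma}: stopping the sum of inverse
derivatives at a first return, differentiating it with respect to the
initial point, and continuing inverse branches until a periodic orbit
appears. The central estimate of \cite{Sma} determines the sign of the
nonlinearity of certain inverse branches. We neither prove nor use such a
sign. Our new ingredient is an inequality between pairs of points of one
orbit, which is preserved by the inverse branches and closes a short
induction.

The rest of the paper is arranged in the following way.
Section~\ref{s:scenario} defines the class of maps and the GON.
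Section~\ref{s:branches} studies one step of the inverse branches, and
Sec.~\ref{s:sums} iterates that step to prove positive transversality.
Section~\ref{s:gray} deduces the monotonicity of the GON, which is applied
to specific families in Sec.~\ref{s:families}. Section~\ref{s:conclusions}
collects the conclusions.

\section{Scenario}\label{s:scenario}

Let $0<b\le\infty$. If $b=\infty$, then $[0,b]$ stands for $[0,\infty)$
and $F(b)$ for the limit at infinity. We denote by $\mathcal U$ the class
of continuous functions $F:[0,b]\to[0,1]$ such that:
\begin{enumerate}
\item $F(0)=F(b)=0$, and $F(c)=1$ for a point $c\in(0,b)$.
\item $F$ is $C^1$ on $(0,b)$ and $C^4$ on $(0,b)\setminus\{c\}$.
\item $F'>0$ on $(0,c)$ and $F'<0$ on $(c,b)$.
\end{enumerate}
The inverse branches of $F$ are $\psi_L:(0,1)\to(0,c)$ and
$\psi_R:(0,1)\to(c,b)$. The nonlinearity and the Schwarzian derivative of
a function $g$ are
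\[
Ng=\frac{g''}{g'},\qquad Sg=(Ng)'-\tfrac12(Ng)^2 .
\]
Recall that $S(g\circ h)=(Sg\circ h)(h')^2+Sh$, and that $w=|g'|^{-1/2}$
satisfies $w''=-\frac12(Sg)w$.

\begin{defn}\label{d:class}
The class $\mathcal M$ consists of those $F\in\mathcal U$ for which:
\begin{itemize}
\item[(M1)] $xF'(x)/F(x)$ is nonincreasing on $(0,b)$.
\item[(M2)] For $\psi=\psi_L$ and $\psi=\psi_R$, the function
$z^2S\psi(z)$ is nondecreasing and the function $(1-z)^4S\psi(z)$ is
nonincreasing on $(0,1)$.
\end{itemize}
\end{defn}

The control parameter is a real number $0<\lambda\le b$, and
$f_\lambda=\lambda F$ maps $[0,\lambda]$ into itself. We write
$c_n=c_n(\lambda)=f_\lambda^n(c)$, so that $c_1=\lambda$.

A point receives the symbol $L$, $C$ or $R$ according to whether it is
smaller than, equal to or larger than $c$. A symbolic sequence ends at its
first $C$. The \emph{kneading sequence} is the symbolic sequence of $c_1$.

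\begin{defn}
The Gray Ordering Number of $x$ under $f_\lambda$ is
\[
\GON_\lambda(x)=\sum_{n\ge1}2^{-n}\,\frac{1-\theta_n}{2},
\qquad\text{where}\quad
\theta_n=\prod_{j=0}^{n-1}\operatorname{sgn}\bigl(c-f_\lambda^j(x)\bigr).
\]
We put $\Theta(\lambda)=\GON_\lambda(c_1(\lambda))$.
\end{defn}

This is the GON of \cite{AA}. Indeed, before a $C$ occurs,
$(1-\theta_n)/2$ is the $n$-th binary digit obtained by decoding the Gray
code, and a final $C$ in position $q$ contributes $2^{-q}$. The usual
order of symbolic sequences is the lexicographic order of
$(-\theta_n)_{n\ge1}$.

Unimodality alone does not make $\Theta$ monotone. Let $F$ be piecewise
linear with vertices $(0,0)$, $(0.5,1)$, $(0.6,0.2)$, $(0.8,0.19)$ and
$(1,0)$. This map belongs to the class considered in \cite{AA}. For
$\lambda=0.6$ we have $c_2=0.12$ and the left slope is $1.2$, so the
kneading sequence begins with $RLLLLL$. For $\lambda=0.8$ we have
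$c_2=0.152$ and the left slope is $1.6$, so it begins with $RLLLR$. Hence
$\Theta(0.6)\ge63/64>31/32\ge\Theta(0.8)$.

\section{Inequalities preserved by the inverse branches}\label{s:branches}

For a function $g$ with nonvanishing derivative on an interval, put
\[
\mu_g(z,\eta)=Ng(z)+\frac{2g'(z)}{\eta-g(z)},\qquad
\Delta_g(z,y)=\mu_g(z,g(y))-\frac{2}{y-z}.
\]
The first lemma is a form of the classical cross-ratio inequality.

\begin{lem}\label{l:cross}
If $Sg\ge0$ on an interval containing $z\ne y$, then
$(y-z)\Delta_g(z,y)\le0$.
\end{lem}

\begin{proof}
The positive function $w=|g'|^{-1/2}$ is concave. It therefore lies below
its tangent at $z$, which is $T(x)=w(z)\bigl(1-\frac12Ng(z)(x-z)\bigr)$.
Thus
\[
|g(y)-g(z)|\ge\Bigl|\int_z^yT(x)^{-2}\,dx\Bigr|
=\frac{|g'(z)|\,|y-z|}{1-\frac12Ng(z)(y-z)},
\]
where the denominator is positive. Rearranging gives the claim.
\end{proof}

In the rest of this section we fix $F\in\mathcal M$, a parameter $\lambda$
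and a level $\tau\in(0,\lambda)$. A \emph{branch} is one of the two
inverses $g(z)=\psi_{L}(z/\lambda)$, $g(z)=\psi_{R}(z/\lambda)$ of
$f_\lambda$, defined on $(0,\lambda)$. Condition (M1) implies that
$z|g'(z)|/g(z)$ is nondecreasing, that is,
\begin{equation}\label{e:M1}
\mu_g^0(z):=Ng(z)-\frac{g'(z)}{g(z)}\ge-\frac1z .
\end{equation}
Condition (M2) reads
\begin{equation}\label{e:M2}
-\frac{2\,Sg(z)}{z}\le(Sg)'(z)\le\frac{4\,Sg(z)}{\lambda-z}.
\end{equation}
Comparing the two ends shows that $Sg\ge0$. Hence $Sf_\lambda\le0$ away
from $c$.

A \emph{jet} at $z$ is a pair of real numbers $(u,u')$, thought of as the
value and the derivative of a vector field. The jet of a function $V$ at
$z$ is $(V(z),V'(z))$. The \emph{image} of $(u,u')$ under a branch $g$ is
the jet at $g(z)$ given by
\[
(\hat u,\hat u')=\bigl(g'(z)u,\;u'+Ng(z)u\bigr).
\]
Thus the jets of $V$ are sent to the jets of the function $\hat V$ defined
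by $\hat V\circ g=g'V$.

\begin{defn}
A jet $(u,u')$ at $z\in(0,\tau)$ is \emph{admissible} if
\begin{equation}\label{e:adm}
u'\ge\frac uz\qquad\text{and}\qquad u'\ge-\frac{2u}{\tau-z}.
\end{equation}
Equivalently, $u'+\mu u\ge0$ for every $\mu\in I(z):=[-1/z,\,2/(\tau-z)]$.
At $\tau$ the only admissible jet is $(0,0)$. Two jets $(u,u')$ at $z$ and
$(v,v')$ at $y\ne z$ are \emph{compatible} if
\begin{equation}\label{e:Gamma}
\Gamma:=u'+v'-2\,\frac{v-u}{y-z}\ge0 .
\end{equation}
\end{defn}

An admissible jet has $u'\ge0$. If $u\ge0$ the first inequality in
\eqref{e:adm} implies the second, and if $u\le0$ the second implies the
first. The jets of
\[
V_+(x)=x\qquad\text{and}\qquad V_-(x)=-(\tau-x)^2
\]
give equality in the first and in the second inequality, respectively. The
quantity $\Gamma$ is linear in the pair of jets, and it vanishes on the
jets of any polynomial of degree at most two.

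Let $\hat\Gamma$ be the quantity \eqref{e:Gamma} for the images of the two
jets under branches $g$ and $h$, respectively. By definition,
\begin{equation}\label{e:hat1}
\hat\Gamma=\bigl[u'+\mu_g(z,h(y))\,u\bigr]
+\bigl[v'+\mu_h(y,g(z))\,v\bigr].
\end{equation}
When $g=h$ this can also be written as
\begin{equation}\label{e:hat2}
\hat\Gamma=\Gamma+u\,\Delta_g(z,y)+v\,\Delta_g(y,z).
\end{equation}

\begin{lem}\label{l:mu}
Let $g$ be a branch, $z\in(0,\tau)$, $x=g(z)$, and $0<\eta\ne x$.
\begin{enumerate}
\item[(a)] If $(\eta-x)g'(z)>0$, then $\mu_g(z,\eta)\ge\mu^0_g(z)\ge-1/z$.
\item[(b)] If $\eta$ is not strictly between $x$ and $g(\tau)$, then
$\mu_g(z,\eta)\le2/(\tau-z)$.
\item[(c)] The images under $g$ of the jets of $V_+$ at two points of
$(0,\tau]$ are compatible. The same holds for $V_-$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from \eqref{e:M1} and the identity
\[
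\mu_g(z,\eta)-\mu_g^0(z)=g'(z)\,\frac{\eta+x}{x(\eta-x)} .
\]
In (b) we have $\mu_g(z,\eta)\le\mu_g(z,g(\tau))$, and the latter is at
most $2/(\tau-z)$ by Lemma~\ref{l:cross}. For (c), three differentiations
of $\hat V\circ g=g'V$ give
\[
(g')^2\,\hat V'''\circ g=V'''+2(Sg)V'+(Sg)'V .
\]
By \eqref{e:M2} and $\tau<\lambda$, the right side is nonnegative on
$(0,\tau]$ for $V=V_\pm$. So $\hat V'$ is convex, and its mean over an
interval is at most the mean of its two end values. This is
\eqref{e:Gamma}.
\end{proof}

\begin{prop}\label{p:step}
\begin{enumerate}
\item[(a)] The image of an admissible jet at $z$ under a branch $g$
satisfies $\hat u'\ge\hat u/g(z)$.
\item[(b)] If two admissible jets are compatible, then their images under
any two branches are compatible.
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) is trivial for $z=\tau$. Otherwise
$\hat u'-\hat u/g(z)=u'+\mu_g^0(z)u$, and Lemma~\ref{l:mu} with
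$\eta=g(\tau)$ shows that $\mu_g^0(z)\in I(z)$.

For (b), let the jets be $(u,u')$ at $z$ and $(v,v')$ at $y$, where
$z<y\le\tau$. Suppose first that $g\ne h$. Then $g(z)$ and $h(y)$ lie on
opposite sides of $c$. By Lemma~\ref{l:mu}, $\mu_g(z,h(y))\in I(z)$, and
$\mu_h(y,g(z))\in I(y)$ if $y<\tau$. Both brackets in \eqref{e:hat1} are
therefore nonnegative. If $g=h$, there are four cases.
\begin{enumerate}
\item $u\ge0\ge v$. By Lemma~\ref{l:mu}, $\mu_g(z,g(y))\ge-1/z$, and
$\mu_g(y,g(z))\le2/(\tau-y)$ if $y<\tau$. Again both brackets in
\eqref{e:hat1} are nonnegative.
\item $u\le0\le v$. By Lemma~\ref{l:cross},
$\Delta_g(z,y)\le0\le\Delta_g(y,z)$. Then \eqref{e:hat2} gives
$\hat\Gamma\ge\Gamma\ge0$.
\item $u,v>0$. Subtract from the two jets those of $aV_+$, where
$a=\min(u/z,v/y)$. The new values are nonnegative, and the first
inequality in \eqref{e:adm} is unaffected, so the new jets are admissible.
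The subtraction does not change $\Gamma$, and by Lemma~\ref{l:mu}(c) it
does not increase $\hat\Gamma$. One of the new values is zero, so case 1
or case 2 applies.
\item $u,v<0$. Argue in the same way with $aV_-$, where
$a=\min(u/V_-(z),v/V_-(y))>0$. The new values are nonpositive, one of them
is zero, and the second inequality in \eqref{e:adm} is unaffected.
\qedhere
\end{enumerate}
\end{proof}

Proposition~\ref{p:step} does not assert that the second inequality in
\eqref{e:adm} is preserved. We will recover that inequality from the
dynamics.

\section{Relationship between the critical orbit and the control parameter}
\label{s:sums}

Throughout this section $F\in\mathcal M$, and $c$ is periodic for
$f=f_\lambda$ with least period $q\ge2$. Since the orbit of $c$ returns to
$c$, we have $0<c_2\le c<\lambda<b$. Also $f(x)>x$ on $[c_2,c]$, because
otherwise $c_2$ would lie in an invariant interval $[0,x]$ with $x<c$.
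Hence $K=[c_2,\lambda]$ is mapped into itself.

For $t\in[0,1]$ we define $P_0=0$ and
\[
P_n(z)=\sum_{j=0}^{n-1}t^j\,\frac{f^j(z)}{(f^j)'(z)},
\]
wherever the denominators do not vanish. By the chain rule,
\begin{equation}\label{e:split}
P_n(z)=P_k(z)+t^k\,\frac{P_{n-k}(f^k(z))}{(f^k)'(z)} .
\end{equation}
Our aim is to show that $P_q(\lambda)>0$. We begin with three facts about
the dynamics on $K$. The first one is Singer's argument \cite{Sin},
included because our Schwarzian inequality is not strict.

\begin{lem}\label{l:repel}
Every periodic orbit in $K$ other than that of $c$ has a multiplier of
modulus greater than one.
\end{lem}

\begin{proof}
Let $p$ belong to an orbit for which this fails. Take an iterate $h=f^m$
with $m\ge q$, $h(p)=p$ and $0<h'(p)\le1$. The derivative $h'$ vanishes on
the orbit of $c$, and in particular at the ends of $K$. So $p$ lies in an
interval $(p_-,p_+)\subset K$ on which $h'>0$, with $h'(p_\pm)=0$. On this
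interval $(h')^{-1/2}$ is convex, so $h'\le1$ on at least one side of $p$,
say on $[p,p_+]$. Since $h'(p_+)=0$, we get $p<h(p_+)<p_+$, and thus
$h'(h(p_+))>0$. But $h'(p_+)=0$ implies that $h(p_+)$ belongs to the orbit
of $c$, where $h'$ vanishes.
\end{proof}

\begin{lem}\label{l:extend}
Let $z_j=f^j(z_0)\in K$ satisfy $z_j\le z_0<z_k<\lambda$ for $0\le j<k$.
Let $G$ be the composition of branches that inverts $f^k$ and sends $z_k$
to $z_0$. Then $G$ is defined on $[z_0,\lambda)$, and
\[
G(y)<y\quad\text{for }z_k\le y<\lambda,\qquad
G(y)<z_k\quad\text{for }z_0\le y\le z_k .
\]
\end{lem}

\begin{proof}
For $0\le j<k$ let $G_j$ be the composition of the last $k-j$ branches of
the orbit, so that $G_j(z_k)=z_j$. These maps remain defined as long as
their values stay below $\lambda$. We prove the two inequalities for all
the $G_j$ at once. They hold at $y=z_k$.

Increase $y$ from $z_k$. At a first failure, $G_j(y)=y$ and $G_j'(y)\ge1$
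for some $j$. Then $y$ is a fixed point of $f^{k-j}$ with derivative in
$(0,1]$, contrary to Lemma~\ref{l:repel}.

Now decrease $y$ from $z_k$. At a first failure with $y\ge z_0$, we have
$G_j(y)=z_k$ for some $j$. Then $f^{k-j}$ maps $[z_j,z_k]$
diffeomorphically onto $[y,z_k]\subset[z_j,z_k]$. Its second iterate is an
increasing self-map of this interval, so it has a fixed point with
derivative in $(0,1]$. This is again impossible.
\end{proof}

Fix $s\in(c,\lambda)$ and put
\[
A_n=\{y\in K:\ f^j(y)\le s\text{ for }0\le j\le n\},\qquad
\sigma_n=\sup_z\sum_{y\in A_n,\ f^n(y)=z}\frac1{|(f^n)'(y)|}.
\]
We use two standard results on $C^2$ interval maps. The first is Ma\~n\'e's
theorem \cite{Man}, \cite[Theorem III.5.1]{dMvS}. It says that, if all
periodic orbits outside an open neighbourhood $U$ of the critical points
are repelling, then the derivative grows at a uniform exponential rate
along orbit segments that avoid $U$. The second says that a compact
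forward invariant set with such uniform growth has Lebesgue measure zero
\cite[Theorem III.2.6]{dMvS}.

Take $U=\{x\in K:f(x)>s\}$, and smooth $f$ inside $U$ if necessary. By
Lemma~\ref{l:repel} there are $C>0$ and $\rho>1$, depending on $s$, such
that
\begin{equation}\label{e:mane}
|(f^n)'(y)|\ge C^{-1}\rho^n\quad(y\in A_n),\qquad\text{and}\qquad
\Bigl|\bigcap_nA_n\Bigr|=0 .
\end{equation}

\begin{lem}\label{l:sum}
The series $\sum_n\sigma_n$ and $\sum_n|A_n|$ converge.
\end{lem}

\begin{proof}
For both branches $g$, the function $\log|g'|$ is Lipschitz on a
neighbourhood of $[c_2,s]$. Together with \eqref{e:mane}, this gives the
usual distortion bound. Namely, there is $\delta>0$ such that, for all $n$
and $y\in A_n$, the inverse of $f^n$ sending $z=f^n(y)$ to $y$ is defined
on $[z-\delta,z+\delta]$, and its derivative there is within a factor $2$
of its value at $z$. Indeed, by induction the successive preimages of this
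interval have lengths at most $4\delta C\rho^{-i}$, whose sum is small if
$\delta$ is small.

For fixed $z$, the resulting intervals around the different points $y$ are
disjoint. They have lengths at least $\delta/|(f^n)'(y)|$, and they lie
within distance $2\delta C\rho^{-n}$ of $A_n$. These closed neighbourhoods
of $A_n$ decrease to the null set $\bigcap_nA_n$, so $\sigma_n\to0$. Since
$\sigma_{n+m}\le\sigma_n\sigma_m$, the decay is exponential. Finally,
$|A_n|\le\lambda\sigma_n$ by a change of variables.
\end{proof}

Let $\mathcal D$ be the set of $z\in[c_2,s]$ whose orbit eventually exceeds
$z$. For $z\in\mathcal D$ put
\[
d(z)=\min\{d\ge1:\ f^d(z)>z\},\qquad R_t(z)=P_{d(z)}(z).
\]
Note that $f^j(z)<z$ for $0<j<d(z)$, since equality would make $z$ the
maximum of a periodic orbit. We call $t$ \emph{good} if $R_t\ge0$ on
$\mathcal D$.

\begin{prop}\label{p:orbit}
Let $t$ be good. Let $z_j=f^j(z_0)\in K$, $0\le j\le n$, where
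$\tau:=z_n<\lambda$, and suppose that $z_j<\tau$ and $z_j\le s$ for all
$j<n$. Then the jets
\[
(u_j,u_j')=\bigl(P_{n-j}(z_j),\,P_{n-j}'(z_j)\bigr)
\quad\text{at }z_j,\qquad0\le j\le n,
\]
are admissible for the level $\tau$ and pairwise compatible. In
particular, $P_n'(z_0)\ge0$.
\end{prop}

\begin{proof}
The points $z_j$ are distinct, and $z_j\ne c$ for $j<n$. We use induction
on $n$, over all such orbit segments. The case $n=0$ is trivial. For
$n\ge1$, the statement holds for $z_1,\dots,z_n$ by the induction
hypothesis.

By \eqref{e:split} with $k=1$, for $j<n$ the jet at $z_j$ equals the jet
of $V_+$ plus $t$ times the image of the jet at $z_{j+1}$.
Proposition~\ref{p:step} then shows that the jets at $z_0,\dots,z_{n-1}$
are pairwise compatible, and that $u_0'\ge u_0/z_0$. It remains to prove
\begin{equation}\label{e:goal}
u_0'+\frac{2u_0}{\tau-z_0}\ge0 ,
\end{equation}
which is both the second admissibility inequality at $z_0$ and the
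compatibility of the jets at $z_0$ and $z_n$. We may assume that $u_0<0$.

Let $k=d(z_0)\le n$. Since $t$ is good, $P_k(z_0)\ge0$, and so $k<n$. The
induction hypothesis for $z_0,\dots,z_k$ gives $P_k'(z_0)\ge0$. Let $G$ be
as in Lemma~\ref{l:extend}, so that $SG\ge0$, and put $m=G'(z_k)$ and
$\nu=NG(z_k)$. From \eqref{e:split} and its derivative,
\begin{equation}\label{e:two}
u_0\ge t^km\,u_k,\qquad u_0'\ge t^k(u_k'+\nu u_k).
\end{equation}
In particular $mu_k<0$, and two cases are possible.

\smallskip
\emph{Case 1: $m>0$ and $u_k<0$.} By Lemma~\ref{l:extend},
$z_0<G(\tau)<\tau$. Lemma~\ref{l:cross} gives
\[
\nu+\frac{2m}{\tau-z_0}\le\nu+\frac{2m}{G(\tau)-z_0}\le\frac2{\tau-z_k}.
\]
Using \eqref{e:two}, the sign of $u_k$ and the admissibility at $z_k$, we
obtain
\[
u_0'+\frac{2u_0}{\tau-z_0}
\ge t^k\Bigl(u_k'+\Bigl(\nu+\frac{2m}{\tau-z_0}\Bigr)u_k\Bigr)
\ge t^k\Bigl(u_k'+\frac{2u_k}{\tau-z_k}\Bigr)\ge0 .
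\]

\emph{Case 2: $m<0$ and $u_k>0$.} Put $l=z_k-z_0$. By
Lemma~\ref{l:extend}, $0<G(z_0)-z_0<l$. Lemma~\ref{l:cross} gives
$\Delta_G(z_k,z_0)\ge0$, and hence
\begin{equation}\label{e:geo}
\nu+\frac2l\ge\frac{-2m}{G(z_0)-z_0}\ge-\frac{2m}{l}.
\end{equation}
Since $k<n$, we already know that the jets at $z_0$ and $z_k$ are
compatible:
\[
u_k'\ge-u_0'+\frac{2(u_k-u_0)}{l}.
\]
We insert this in the second inequality of \eqref{e:two}, and then use
\eqref{e:geo} and the first inequality of \eqref{e:two}. The result is
\[
(1+t^k)u_0'\ge t^k\Bigl(\nu+\frac2l\Bigr)u_k-\frac{2t^ku_0}{l}
\ge-\frac{2t^kmu_k}{l}-\frac{2t^ku_0}{l}
\ge-(1+t^k)\frac{2u_0}{l}.
\]
As $u_0<0$ and $l\le\tau-z_0$, this implies \eqref{e:goal}.
\end{proof}

Next we integrate the inequality $P_n'\ge0$, which turns the weak
inequality $R_t\ge0$ into a uniform one. The accounting of jumps below is
of the kind used in kneading identities \cite{MT,BaRu}.

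\begin{prop}\label{p:gain}
Let $\kappa=c_2/(1+\sum_{i\ge1}\sigma_i)>0$. If $t$ is good, then
$R_t\ge\kappa$ on $\mathcal D$.
\end{prop}

\begin{proof}
If $z\le c$, then $d(z)=1$ and $R_t(z)=z\ge c_2$. So let $z\in\mathcal D$
with $z>c$, and put $d=d(z)$. For $y\in[c,z]$ let $n(y)\le\infty$ be the
first $n\ge1$ with $f^n(y)>z$. Define
\[
B_j=\{y\in[c,z]:\ n(y)>j\}\subset A_j,\qquad
W_j(y)=t^j\,\frac{f^j(y)}{(f^j)'(y)} .
\]
On $B_j$ we have
\[
W_j'(y)=t^j\Bigl(1-f^j(y)\sum_{i<j}
\frac{Nf(f^i(y))}{(f^{j-i})'(f^i(y))}\Bigr),
\]
which is bounded independently of $j$ by \eqref{e:mane}.

The indicator function $\mathbf 1_{B_j}$ is locally constant on $[c,z]$
outside the finite sets
\[
Y_i=\{y\in B_i:\ f^i(y)=z\},\qquad1\le i\le j .
\]
We have $f(c)>z$, and the orbit of $z$ exceeds $z$ before it can return to
$z$. Therefore the sets $Y_i$ are disjoint and contain neither $c$ nor
$z$.

Near a point $y\in Y_i$, the function $n(\cdot)$ equals $i$ on the side
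where $f^i>z$, and it equals $i+d$ on the other side. So $\mathbf 1_{B_j}$
jumps at $y$ exactly when $i\le j<i+d$, and its jump from left to right is
$-\operatorname{sgn}(f^i)'(y)$. The jumps of the functions
$W_j\mathbf 1_{B_j}$ at $y$ thus add up to
\[
-\operatorname{sgn}(f^i)'(y)\sum_{j=i}^{i+d-1}W_j(y)
=-\frac{t^iR_t(z)}{|(f^i)'(y)|}.
\]

Apply the fundamental theorem of calculus, with jumps, to each
$W_j\mathbf 1_{B_j}$ on $[c,z]$, and sum over $j$. By Lemma~\ref{l:sum}
all the sums converge absolutely. Since $n(c)=1$ and $n(z)=d$, we find
\begin{equation}\label{e:identity}
R_t(z)\Bigl(1+\sum_{i\ge1}\sum_{y\in Y_i}\frac{t^i}{|(f^i)'(y)|}\Bigr)
=c+\int_c^zP_{n(y)}'(y)\,dy .
\end{equation}
For almost every $y$, the time $n(y)$ is finite by \eqref{e:mane}, and
$f^{n(y)}(y)<\lambda$. For such $y$, Proposition~\ref{p:orbit} gives
$P'_{n(y)}(y)\ge0$. So the right side of \eqref{e:identity} is at least
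$c\ge c_2$, while the factor in parentheses is at most
$1+\sum_{i\ge1}\sigma_i$.
\end{proof}

\begin{thm}\label{t:trans}
Let $F\in\mathcal M$, and let $c$ have least period $q\ge1$ under
$f_\lambda$. Then
\begin{equation}\label{e:trans}
\sum_{j=0}^{q-1}t^j\,\frac{c_{j+1}}{(f_\lambda^j)'(c_1)}>0
\quad\text{for all }t\in[0,1],\qquad\text{and}\qquad
\frac{c_q'(\lambda)}{(f_\lambda^{q-1})'(c_1)}>0 .
\end{equation}
\end{thm}

\begin{proof}
The case $q=1$ is immediate, so let $q\ge2$ and fix $s\in(c,\lambda)$. The
value $t=0$ is good, because $R_0(z)=z$. By \eqref{e:mane},
\[
|\partial_tR_t(z)|\le M:=\lambda C\sum_{j\ge1}j\rho^{-j}
\qquad(z\in\mathcal D,\ 0\le t\le1).
\]
By Proposition~\ref{p:gain}, every $t\in[0,1]$ within $\kappa/M$ of a good
value is good. Hence all $t\in[0,1]$ are good. Since $s$ was arbitrary,
Propositions~\ref{p:orbit} and~\ref{p:gain} apply for all $s$ and $t$.

The map $f^q$ fixes $\lambda$ and has derivative zero there, and
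$f^j(\lambda)<\lambda$ for $0<j<q$. So, for all $z<\lambda$ close enough
to $\lambda$, we have $d(z)=q$ and $f^q(z)<\lambda$. For these $z$ the two
propositions give $P_q'(z)\ge0$ and $P_q(z)>0$. The function $P_q$ is
$C^1$ near $\lambda$, and therefore $P_q(\lambda)>0$. This is the first
inequality.

Differentiating $c_{n+1}=\lambda F(c_n)$ gives $\lambda c_1'=c_1$ and
$\lambda c_{n+1}'=c_{n+1}+f_\lambda'(c_n)\,\lambda c_n'$. It follows that
$\lambda c_q'/(f_\lambda^{q-1})'(c_1)$ is the sum in \eqref{e:trans} at
$t=1$.
\end{proof}

\section{Gray codes and the control parameter}\label{s:gray}

We now obtain the main result. The passage from positive transversality to
monotonicity is classical \cite{Tsu,LSvS1}, and we carry it out in terms
of the GON.

\begin{thm}\label{t:main}
Let $F\in\mathcal M$. Then the Gray Ordering Number $\Theta(\lambda)$, the
kneading sequence and the topological entropy of $\lambda F$ are
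nondecreasing functions of $\lambda$. Each finite kneading sequence occurs
for at most one value of $\lambda$.
\end{thm}

\begin{proof}
Let $\theta_n(\lambda)=\prod_{j=1}^n\operatorname{sgn}(c-c_j(\lambda))$,
and let $\Theta_N$ be the sum of the first $N$ terms of $\Theta$. Fix a
parameter $\lambda_0$. If $c_j(\lambda_0)\ne c$ for $1\le j\le N$, then
$\Theta_N$ is constant near $\lambda_0$.

Otherwise $c$ has least period $q\le N$ at $\lambda_0$. The signs
$\theta_1,\dots,\theta_{q-1}$ are then constant near $\lambda_0$, and
$\theta_{q-1}=\operatorname{sgn}(f_{\lambda_0}^{q-1})'(c_1)$, where
$\theta_0=1$. By Theorem~\ref{t:trans},
$\theta_q(\lambda)=-\operatorname{sgn}(\lambda-\lambda_0)$ near
$\lambda_0$. Since $\theta_n(\lambda_0)=0$ for $n\ge q$, we get
\[
\Theta_N(\lambda)-\Theta_N(\lambda_0)
=2^{-q-1}\operatorname{sgn}(\lambda-\lambda_0)
-\sum_{n=q+1}^N2^{-n-1}\theta_n(\lambda).
\]
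For $\lambda\ne\lambda_0$ the first term dominates, so the difference is
nonzero and has the sign of $\lambda-\lambda_0$.

Thus every $\lambda_0$ has a neighbourhood on which
$(\Theta_N(\lambda)-\Theta_N(\lambda_0))(\lambda-\lambda_0)\ge0$. A
function with this property on an interval is nondecreasing. Letting
$N\to\infty$ proves the claim for $\Theta$.

If $\lambda_1<\lambda_2$ and $N$ is the first index with
$\theta_N(\lambda_1)\ne\theta_N(\lambda_2)$, then the monotonicity of
$\Theta_N$ gives $\theta_N(\lambda_1)>\theta_N(\lambda_2)$. This is the
claim for the kneading sequence. The entropy of a unimodal map is a
nondecreasing function of its kneading sequence \cite{MT}. Finally, two
parameters with the same kneading sequence of length $q$ would have the
same value of $\Theta_q$. This is impossible, because $\Theta_q$ is
nondecreasing and increases strictly across each of them.
\end{proof}

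Theorem~\ref{t:main} provides a valid form of \cite[Corollary 2.2]{AA}. The
next statement does the same for \cite[Corollary 2.4]{AA}, and it needs no
assumption on the sign of $c_2'(\lambda)$.

\begin{cor}
If $F\in\mathcal M$, then $\GON_\lambda(c_2(\lambda))$ is nonincreasing
for $\lambda>c$.
\end{cor}

\begin{proof}
For $\lambda>c$ the kneading sequence begins with $R$, which gives
$\GON_\lambda(c_2)=2-2\Theta(\lambda)$.
\end{proof}

The comparison used to estimate the control parameter is justified as
well.

\begin{cor}
Let $F\in\mathcal M$. If $\GON_\lambda(f_\lambda(x))>\Theta(\lambda')$ for
some $x$, then $\lambda>\lambda'$.
\end{cor}

\begin{proof}
The GON is nondecreasing in the initial condition \cite[Theorem 2]{AA}, so
$\Theta(\lambda)\ge\GON_\lambda(f_\lambda(x))>\Theta(\lambda')$.
\end{proof}

\section{Application to families of unimodal maps}\label{s:families}

We first show that (M1) can be replaced by concavity.

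\begin{lem}\label{l:concave}
If $F\in\mathcal U$ is concave and satisfies \textup{(M2)}, then
$F\in\mathcal M$.
\end{lem}

\begin{proof}
On $(c,b)$, the function $x|F'|/F$ is a product of positive nondecreasing
functions. On the left, $\psi=\psi_L$ is convex with $\psi(0^+)=0$, so
$\psi'(z)/\psi(z)\ge1/z$. Since $S\psi\ge0$, Lemma~\ref{l:cross} with
$y\to0$ gives
\[
N\psi(z)\ge2\Bigl(\frac{\psi'(z)}{\psi(z)}-\frac1z\Bigr)
\ge\frac{\psi'(z)}{\psi(z)}-\frac1z .
\]
Thus $z\psi'(z)/\psi(z)$ is nondecreasing, which is (M1) on $(0,c)$.
\end{proof}

Let $\mathbb H$ be the upper half-plane. A real function is a \emph{Pick
function on} an interval $J$ if it extends holomorphically to
$(\mathbb C\setminus\mathbb R)\cup J$ and the extension maps $\mathbb H$
into itself.

\begin{lem}\label{l:pick}
Let $r\ge0$. If $\psi$ or $-\psi$ is a Pick function on $(-r,1)$, then on
that interval $S\psi\ge0$ and
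\[
-\frac{4\,S\psi(z)}{z+r}\le(S\psi)'(z)\le\frac{4\,S\psi(z)}{1-z}.
\]
\end{lem}

\begin{proof}
By the Nevanlinna representation \cite{Don},
$|\psi'(z)|=a+\int(p-z)^{-2}d\omega(p)$, where $a\ge0$ and $\omega$ is a
positive measure on $\mathbb R\setminus(-r,1)$. Fix $z$. Let $\mathbb E$
denote the mean with respect to the probability measure proportional to
$a\delta_\infty+(p-z)^{-2}d\omega(p)$, and put $\xi=1/(p-z)$. Then
$\psi^{(k+1)}/\psi'=(k+1)!\,\mathbb E[\xi^k]$. With
$\bar\xi=\mathbb E[\xi]$, this yields
\[
S\psi=6\,\mathbb E\bigl[(\xi-\bar\xi)^2\bigr],\qquad
(S\psi)'=\frac{\psi''''}{\psi'}-4\frac{\psi'''\psi''}{(\psi')^2}
+3\Bigl(\frac{\psi''}{\psi'}\Bigr)^3
=24\,\mathbb E\bigl[\xi(\xi-\bar\xi)^2\bigr].
\]
It remains to note that $-1/(z+r)\le\xi\le1/(1-z)$.
\end{proof}

\begin{prop}\label{p:zeros}
Let $a_0=0$, $a_1=1$, and let $a_2,\dots,a_k\in\mathbb R\setminus[0,1]$.
Let the real exponents satisfy $\alpha_0,\alpha_1\ge1$ and
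$\alpha_2,\dots,\alpha_k>0$. On $[0,1]$ put
\[
F(x)=A\prod_{i=0}^k|x-a_i|^{\alpha_i},
\]
with $A$ chosen so that $\max F=1$. Then $F\in\mathcal U$ and $F$ satisfies
\textup{(M2)}. It satisfies \textup{(M1)} if and only if
$\sum_{i\ge1}\alpha_i/a_i\ge0$.
\end{prop}

\begin{proof}
Put $\Phi=\log F$, $\xi_i=1/(x-a_i)$ and $s_j=\sum_i\alpha_i\xi_i^j$. Then
$\Phi'=s_1$ and $s_j'=-js_{j+1}$. Since $\Phi''=-s_2<0$, we have
$F\in\mathcal U$.

Let $\psi$ be either inverse branch and let $x=\psi(z)$. The composition
rule for $\psi=\Phi^{-1}\circ\log$ gives
\[
z^2S\psi(z)=\frac12-\frac{S\Phi(x)}{\Phi'(x)^2}
=\frac12+\frac{3s_2^2-4s_1s_3}{2s_1^4}.
\]
Since $z\,d/dz=s_1^{-1}\,d/dx$, it follows that
\[
z\frac{d}{dz}\bigl(z^2S\psi(z)\bigr)
=\frac{6\,(s_1^2s_4-2s_1s_2s_3+s_2^3)}{s_1^6}
=\frac6{s_1^6}\sum_i\alpha_i\xi_i^2(s_1\xi_i-s_2)^2\ge0 .
\]
This is the first half of (M2).

For the second half, continue $\Phi$ holomorphically from $(0,1)$ to
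$\mathbb H$. There $\operatorname{Im}\Phi'<0$, so $\Phi$ is injective on
the convex set $\mathbb H$. Its boundary values are real and nonpositive
on $(0,1)$. Away from the points $a_i$, their imaginary part is at least
$\pi$ on $(-\infty,0)$ and at most $-\pi$ on $(1,\infty)$. At the points
$a_i$ and at infinity, $|\Phi|\to\infty$. Hence the boundary of
$\Phi(\mathbb H)$ avoids the connected set
\[
\Sigma=\{\zeta:\ |\operatorname{Im}\zeta|<\pi\}\setminus(-\infty,0].
\]
For $x\in(0,1)\setminus\{c\}$ and small $\varepsilon>0$, the point
$\Phi(x+i\varepsilon)$ lies in $\Sigma$, and its imaginary part has the
sign of $c-x$. Therefore $\Sigma\subset\Phi(\mathbb H)$. The map
$z\mapsto\Phi^{-1}(\log z)\in\mathbb H$ continues $\psi_L$ to the upper
half-plane and $\psi_R$ to the lower one. By reflection, $\psi_L$ and
$-\psi_R$ are Pick functions on $(0,1)$. The upper bound in
Lemma~\ref{l:pick} completes the proof of (M2).

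Finally, $(xF'/F)'=-\sum_{i\ge1}\alpha_ia_i/(x-a_i)^2$. Each term is
nonincreasing on $(0,1)$, so (M1) holds exactly when this expression is
nonpositive at $x=0$.
\end{proof}

The Laguerre--P\'olya class consists of the entire functions that are
locally uniform limits of real polynomials with only real zeros. In the
next statement we omit the normalization $\max F=1$, which only rescales
the parameter.

\begin{thm}\label{t:families}
The conclusions of Theorems~\ref{t:trans} and~\ref{t:main} hold for the
family $\lambda F$ in each of the following cases.
\begin{enumerate}
\item $F$ is a polynomial with only real zeros or, more generally, belongs
to the Laguerre--P\'olya class. It vanishes at $0$ and $1$, is positive in
between, and is concave on $[0,1]$ or just satisfies \textup{(M1)}.
\item $F(x)=x^\alpha(1-x)^\beta$ on $[0,1]$, with real $\alpha,\beta\ge1$.
\item $F(x)=x^\alpha/(1+x)^\beta$ on $[0,\infty)$, with real $\alpha\ge1$
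and $\beta\ge\alpha+1$.
\item $F\in\mathcal U$ is concave, and $\psi_L$ and $-\psi_R$ extend to
Pick functions on $(-1,1)$.
\end{enumerate}
\end{thm}

\begin{proof}
In case 1, let real polynomials $F_n$ with only real zeros converge to
$F$. By Hurwitz's theorem, the two consecutive zeros of $F_n$ that
surround $1/2$ tend to $0$ and $1$. After an affine change of variable and
a normalization, each $F_n$ is of the form in Proposition~\ref{p:zeros},
and the convergence persists with all derivatives. The bound
$(\log F_n)''\le-x^{-2}$ passes to the limit, so $F\in\mathcal U$. The
pointwise inequalities \eqref{e:M2} also pass to the limit. Condition (M1)
is either assumed or given by Lemma~\ref{l:concave}.

Case 2 is Proposition~\ref{p:zeros} with $k=1$. In case 3, the substitution
$y=x/(1+x)$ turns $F$ into $y^\alpha(1-y)^{\beta-\alpha}$. Postcomposing
$\psi$ with a M\"obius map does not change $S\psi$, so (M2) follows from
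case 2. Also $xF'/F=\alpha-\beta x/(1+x)$ is decreasing.

In case 4, Lemma~\ref{l:pick} with $r=1$ gives (M2), because
$4/(z+1)\le2/z$ on $(0,1)$. Lemma~\ref{l:concave} gives (M1).
\end{proof}

Case 1 contains the logistic and sine families. Case 4 contains
$F(x)=1-|2x-1|^\ell$ for every real $\ell>1$. Here $\lambda F$ is affinely
conjugate to $|x|^\ell+a$ with
$a=-(2\lambda-1)(2\lambda)^{1/(\ell-1)}$, so we recover the monotonicity of
entropy proved in \cite{Sma}.

Case 3 with $\alpha=1$ is the Hassell model \cite{Has}. The change of
variable $y=x^\beta$ conjugates the Maynard Smith--Slatkin model
$rx/(1+x^\beta)$ of \cite{MaSl} to $r^\beta y/(1+y)^\beta$. It also
conjugates $rx(1-x^\beta)$ to $r^\beta y(1-y)^\beta$. Consequently the
GON, the kneading sequence and the entropy of these two models are
nondecreasing in $r$, for every real $\beta\ge2$ and every real
$\beta\ge1$, respectively.

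\section{Conclusions}\label{s:conclusions}

The GON of a unimodal map is always monotone in the initial condition, but
its monotonicity in the control parameter depends on the shape of the map.
We have proved that conditions (M1) and (M2) are sufficient for the
latter, and that they imply positive transversality whenever the critical
point is periodic. This gives a single real proof for the logistic, sine
and power-law families. It also extends monotonicity to all concave
unimodal polynomials with only real zeros and to the other families of
Theorem~\ref{t:families}. For all of them, the comparison of Gray Ordering
Numbers is a rigorous way of bounding the control parameter.

We do not claim that (M1) and (M2) are necessary. The conjecture on
symmetric concave maps with negative Schwarzian derivative is established
here only for the maps that satisfy (M2), and the general case remains
open.

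\end{document}
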